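\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\bC}{\mathbb C}\newcommand{\bG}{\mathbb G}\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\rH}{\mathrm H}\newcommand{\T}{\mathrm T}
\newcommand{\Qbar}{{\overline{\bQ}}}\newcommand{\eps}{\varepsilon}
\newcommand{\Bcris}{\mathsf B_{\mathrm{cris}}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
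\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{innerlettered}{Theorem}
\newenvironment{lettered}[1]
{\renewcommand\theinnerlettered{#1}\innerlettered}{\endinnerlettered}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The rank $0$ quadratic case of Stoll's Conjecture]{A short proof of the rank $0$ quadratic case of the non-abelian Stoll Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Betts has shown that, in Mordell--Weil rank~$0$, the quadratic Chabauty loci of a curve at all good primes come from a single finite subscheme. We give a short proof of this theorem. The loci are computed directly from the theorem of the cube, and their finiteness follows from the pigeonhole principle and the product formula. No form of the Manin--Mumford Conjecture, classical or relative, is used as input, nor is any equidistribution theorem.
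\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Stoll's Conjecture}

Let $Y=X\smallsetminus D$ be a smooth geometrically connected curve over~$\bQ$, where $X$ is smooth and projective of genus~$g$ with Jacobian~$J$. Fix a regular model $\cY/\bZ$ (flat, separated and of finite type) and a rational base point~$b$, which may be tangential. Call a prime~$p$ \emph{good} if $\cY_{\bZ_p}$ is the complement of a relative normal crossings divisor in a smooth proper $\bZ_p$-scheme and $b$ is $p$-integral. Given a good prime and a finite-dimensional Galois-equivariant quotient~$U^p$ of the pro-unipotent fundamental group $\pi_1^{\bQ_p}(Y_\Qbar;b)$, Kim's method \cite{Kim05,Kim09,BDCKW18} produces a set
\[
\cY(\bZ)\subseteq\cY(\bZ_p)_{U^p}\subseteq\cY(\bZ_p).
\]
Let $c(U^p)$ be the number of independent equations defining this set. Both definitions are recalled in \S\ref{ss:selmer}.

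Extending a conjecture of Stoll about the Chabauty--Coleman method, Betts \cite[\S1]{Bet25} predicts that when $c(U^p)\geq2$ and $U^p$ is of motivic origin, these sets lie in one finite subscheme of~$Y$ for a density~$1$ set of primes. His main theorem confirms this in rank~$0$ for the quadratic Chabauty quotient~$U^p_\T$, the largest quotient which is an extension of~$V_pJ$ by a sum of copies of~$\bQ_p(1)$.

\begin{lettered}{A}[Betts]\label{thm:A}
Write $\rho$ for the rank of $\NS(J)(\bQ)$ and $n_0$ for the number of closed points of~$D$. If $J(\bQ)$ is finite and $g+\rho+n_0-1\geq2$, then there is a finite $\bQ$-subscheme $Z\subset Y$, with closure~$\cZ$ in~$\cY$, such that
\[
\cY(\bZ_p)_{U^p_\T}=\cZ(\bZ_p)\quad\text{and}\quad c(U^p_\T)\geq2
\]
for every good prime~$p$.
\end{lettered}

For once-punctured elliptic curves, Bianchi \cite{Bia20} had previously shown that each locus consists of torsion points. Betts deduces Theorem~\ref{thm:A} from the following more general statement, and so shall we (Proposition~\ref{prop:realise}).

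\begin{lettered}{A$'$}[Betts]\label{thm:A'}
Let $P$ be a $\bG_m^r$-torsor over an abelian variety~$A/\bQ$. Let $f\colon Y\to P$ be a morphism which is surjective on pro-unipotent fundamental groups, and put $U^p=\pi_1^{\bQ_p}(P_\Qbar;f(b))$. If $A(\bQ)$ is finite and $\dim P\geq2$, then there is a finite $\bQ$-subscheme $Z\subset Y$, with closure~$\cZ$ in~$\cY$, such that
\[
\cY(\bZ_p)_{U^p}=\cZ(\bZ_p)\quad\text{and}\quad c(U^p)\geq2
\]
for every good prime~$p$.
\end{lettered}

The proof in \cite{Bet25} develops a variant of the geometric quadratic Chabauty method of Edixhoven--Lido \cite{EL23}, using integral models of a tower of torsors, and compares it with Kim's method. Finiteness is then deduced from the Manin--Mumford theorems for tori, abelian varieties and semiabelian varieties \cite{Lan65,Ray83,Hin88}, together with the relative Manin--Mumford theorem of Bertrand--Masser--Pillay--Zannier \cite{BMPZ16}. The purpose of this article is to prove both theorems without any of these ingredients.

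\subsection{Local heights and the pigeonhole principle}

Let $\phi\colon X\to A$ be the morphism induced by~$f$. Once $P$ has a base point over the origin of~$A$, the theorem of the cube trivialises its fibre over any torsion point, up to roots of unity. A point $x\in P(F)$ in such a fibre therefore has a coordinate
\[
h(x)\in(\bQ\otimes F^\times)^r,
\]
compatibly with embeddings of the field~$F$ (see \S\ref{ss:heights}). We prove two statements about~$h$, which replace Theorems~C and~D of \cite{Bet25}.

\begin{lettered}{B}\label{thm:B}
In the setting of Theorem~\ref{thm:A'}, there is a finite set $W\subseteq(\bQ\otimes\bQ^\times)^r$ such that, for every good prime~$p$, we have $c(U^p)\geq\dim P$ and
\[
\cY(\bZ_p)_{U^p}=\{y\in\cY(\bZ_p):\phi(y)\text{ is torsion and }h(f(y))\in W\}.
\]
\end{lettered}

\begin{lettered}{C}\label{thm:C}
Let $f\colon Y\to P$ be a morphism over~$\Qbar$ from a smooth curve to a pointed $\bG_m^r$-torsor over an abelian variety. Suppose that $f$ is surjective on pro-unipotent fundamental groups and that $\dim P\geq2$. Then for every $a\in(\bQ\otimes\Qbar^\times)^r$ the set
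\[
\Sigma_a=\{y\in Y(\Qbar):\phi(y)\text{ is torsion and }h(f(y))=a\}
\]
is finite.
\end{lettered}

\begin{proof}[Proof of Theorem~\ref{thm:A'} from Theorems~\ref{thm:B} and~\ref{thm:C}]
The set $\bigcup_{a\in W}\Sigma_a$ is finite and Galois-stable, so it defines a finite reduced subscheme $Z\subset Y$. Any $y\in Y(\bQ_p)$ with $\phi(y)$ torsion and $h(f(y))\in W$ is algebraic. Indeed, if $A\neq0$ then $\phi$ is non-constant, while if $A=0$ then $f$ is non-constant and a power of~$f(y)$ is rational. Since $\bQ\otimes F^\times$ injects into $\bQ\otimes F'^\times$ for any extension $F'/F$, these points~$y$ are exactly those of $Z(\bQ_p)$. Finally, $\cY(\bZ_p)\cap Z(\bQ_p)=\cZ(\bZ_p)$.
\end{proof}

The idea behind Theorem~\ref{thm:C} is easiest to see when $A$ is an elliptic curve, which is where \cite{Bet25} needs relative Manin--Mumford. The value of~$h$ determines the archimedean local height. Hence $\Sigma_a$ lies on a \emph{real} curve in~$X(\bC)$, and a proportion $\gg\eps$ of its pairs of points are within distance~$\eps$ of one another. However, only a proportion $O(\eps^2)$ of the conjugates of a torsion point of large order can be within~$\eps$ of the origin. Taking differences gives a contradiction. When $\dim A\geq2$ the same count works, with $\eps^2$ and~$\eps^4$ in place of $\eps$ and~$\eps^2$.

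\begin{remark}
Several of the tools are borrowed. The function~$h$ is a restriction of Betts's map~$\beta_\infty$, and \cite[\S6]{Bet25}, building on \cite{Bia20}, describes $W$ by local heights for punctured elliptic curves. Lemma~\ref{lem:kummer}(ii) is a theorem of \cite{Bet17}, as is the idea of proving it through the formal properties of local heights; see also \cite{BMS21} for this language in quadratic Chabauty. Proposition~\ref{prop:spread} is a weak form of the equidistribution theorem of Szpiro--Ullmo--Zhang \cite{SUZ97,Zha98}. The use of a difference map goes back to Ullmo and Zhang \cite{Ull98,Zha98}. Its combination with the pigeonhole principle and an auxiliary function on the graph of~$[n]$ follows David--Philippon \cite{DP98}, and we construct that function in the manner of Waldschmidt \cite{Wal81}. The locus where canonical norms equal~$1$ also plays a role in Nguyen-Dang's recent generalisation \cite{ND26} of \cite{BMPZ16}, which relies on arithmetic intersection theory and mixed Ax--Schanuel.
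\end{remark}

\subsection*{Structure of the paper}

In \S\ref{s:torsors} we reduce Theorem~\ref{thm:A} to Theorem~\ref{thm:A'} and define~$h$. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in \S\ref{s:comparison} and \S\ref{s:finite}, which are independent of each other. We quote the foundations of Kim's method and the classical theory of heights and theta functions. Faltings's theorem on the Tate Conjecture is used once, to compute the dimension of~$U^p_\T$.

\section{Torsors over abelian varieties}\label{s:torsors}

For a line bundle~$L$, let $L^\times$ denote the complement of the zero section. Every $\bG_m^r$-torsor over~$A$ has the form $P=L_1^\times\times_A\dots\times_AL_r^\times$. We fix an embedding $\Qbar\subset\bC$.

\subsection{Fundamental groups}\label{ss:pi1}

The homotopy sequence shows that $\pi_1(P(\bC))$ is a central extension of $\rH_1(A(\bC),\bZ)$ by~$\bZ(1)^r$. Completion is exact on finitely generated nilpotent groups. So the geometric pro-$p$ fundamental group of~$P$ is a central extension of $T_pA$ by $\bZ_p(1)^r$, and the $\bQ_p$-pro-unipotent one is a central extension
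\begin{equation}\label{eq:ext}
1\to\bQ_p(1)^r\to U^p\to V_pA\to1.
\end{equation}
Surjectivity of a map of pro-unipotent groups can be tested on abelianisations. Our hypothesis on~$f$ therefore says that
\begin{equation}\label{eq:S}
f_*\colon\rH_1(Y(\bC),\bQ)\to\rH_1(P(\bC),\bQ)\text{ is surjective.}
\end{equation}

\begin{proposition}\label{prop:realise}
Suppose that $g>0$ or $D\neq\emptyset$, and put $r=\rho+n_0-1$. There is a morphism~$f$ from~$Y$ to a $\bG_m^r$-torsor~$P$ over~$J$ which satisfies \eqref{eq:S} and for which $U^p=U^p_\T$ for all~$p$. In particular, Theorem~\ref{thm:A'} implies Theorem~\ref{thm:A}.
\end{proposition}

\begin{proof}
The construction is that of \cite{EL23,Bet25}, and the dimension count that of \cite[Lemma~3.2]{BD18}. The base point gives an Abel--Jacobi map $\iota\colon X\to J$ over~$\bQ$. Consider pairs $(L,E)$ over~$\bQ$, with $L$ a line bundle on~$J$ and $E$ a divisor supported on~$D$, such that $\deg\iota^*L=\deg E$. This is one linear condition, so we can choose $r$ such pairs $(L_i,E_i)$ which are independent in $\NS(J)\oplus\Div(X)$. As $\iota^*$ is an isomorphism on $\Pic^0$, we may twist~$L_i$ so that $\iota^*L_i\cong\cO(E_i)$. The sections~$1$ of the $\cO(E_i)$ then lift~$\iota$ to a map $f\colon Y\to P=L_1^\times\times_J\dots\times_JL_r^\times$.

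To check \eqref{eq:S}, we use the Leray exact sequence in rational cohomology
\[
0\to\rH^1(J)\to\rH^1(P)\to\bQ^r\to\rH^2(J),
\]
whose last map is $m\mapsto\pm\sum m_ic_1(L_i)$. Suppose that $\omega\in\rH^1(P)$ has $f^*\omega=0$, and let $m$ be its image in~$\bQ^r$. Then $\sum m_ic_1(L_i)=0$. The value of $f^*\omega$ on a small loop around $x\in D(\bC)$ is $\sum m_i\ord_xE_i$, so $\sum m_iE_i=0$ as well. Hence $m=0$. Thus $\omega$ comes from $\rH^1(J)$, which injects into $\rH^1(Y)$, and so $\omega=0$.

It remains to show that $r'\leq r$ for any quotient of $\pi_1^{\bQ_p}(Y_\Qbar;b)$ which is an extension of $V_pJ$ by $\bQ_p(1)^{r'}$. Such an extension is central for weight reasons. Commutators and loops around the punctures then give an equivariant surjection
\[
M\coloneqq{\textstyle\bigwedge^2}V_pJ\oplus\bQ_p(1)^{D(\Qbar)}\twoheadrightarrow\bQ_p(1)^{r'},
\]
which kills the element of~$M$ defined by the surface group relation. By Faltings \cite{Fal83} we have $\Hom_{\Gal}(\bigwedge^2V_pJ,\bQ_p(1))=\bQ_p\otimes\NS(J)(\bQ)$, so $\Hom_{\Gal}(M,\bQ_p(1))$ has dimension $\rho+n_0$. Some member of this space does not kill the relation: take the Weil pairing if $g>0$, and the sum over $D(\Qbar)$ otherwise. Therefore $r'\leq\rho+n_0-1$.
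\end{proof}

In the setting of Theorem~\ref{thm:A'} we choose a base point $\tilde0\in P(\bQ)$ as in \cite{Bet25}. If $b$ is an ordinary point, put $\tilde0=f(b)$. If $b$ is tangential, regard it as a $\bQ(\!(t)\!)$-point. Since $A$ is proper and line bundles on $\bQ[\![t]\!]$ are trivial, we have $f(b)=t^m\cdot x(t)$ with $m\in\bZ^r$ and $x\in P(\bQ[\![t]\!])$. Put $\tilde0=x(0)$. The roots $t^{1/n}$ define a Galois-invariant path from $t$ to~$1$ in~$\bG_m$, and specialisation defines one from $x(t)$ to~$x(0)$. Their image under the map $\bG_m\times P\to P$, $(u,x)\mapsto u^m\cdot x$, is a Galois-invariant path from $f(b)$ to~$\tilde0$.

In both cases we may thus base $U^p$, and all torsors of paths in~$P$, at~$\tilde0$. We take the image of~$\tilde0$ as the origin of~$A$. Each~$L_i$ is then \emph{rigidified}, meaning that it has a chosen non-zero vector $\tilde0$ over the origin.

\subsection{Local heights}\label{ss:heights}

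Let $A$ be an abelian variety over a field~$F$. For a rigidified line bundle~$L$, put $L^\pm=L\otimes[-1]^*L^{\otimes\pm1}$. By the theorem of the cube, there are unique isomorphisms of rigidified bundles
\begin{equation}\label{eq:cube}
L^{\otimes2}\cong L^+\otimes L^-,\qquad[n]^*L^+\cong(L^+)^{\otimes n^2},\qquad[n]^*L^-\cong(L^-)^{\otimes n}.
\end{equation}
Hence $L^{\otimes2n^2}\cong[n]^*M_n$, where $M_n=L^+\otimes(L^-)^{\otimes n}$. If $x\in L^\times(F)$ lies over a point killed by $n\geq1$, then $x^{\otimes2n^2}$ maps to a vector $t\cdot\tilde0$ in the fibre of~$M_n$ over the origin. We set
\[
h_L(x)=\tfrac1{2n^2}\otimes t\in\bQ\otimes F^\times.
\]
Replacing $n$ by~$mn$ replaces $t$ by~$t^{m^2}$, by the uniqueness in \eqref{eq:cube}, so this does not depend on~$n$. It is compatible with field embeddings, and $h_L(ux)=u\,h_L(x)$ for $u\in F^\times$. On~$P$ we put $h=(h_{L_1},\dots,h_{L_r})$.

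\begin{definition}
Let $B\subseteq A(F)$ be a subgroup, and let $\nu$ be a homomorphism from~$F^\times$ to a $\bQ$-vector space~$\Gamma$. A \emph{$\nu$-height over~$B$} assigns to each rigidified~$L$, compatibly with isomorphisms, a $\Gamma$-valued function~$\lambda_L$ on the points of $L^\times(F)$ above~$B$, such that:
\begin{enumerate}[label=(\alph*)]
\item $\lambda_L(\tilde0)=0$ and $\lambda_L(ux)=\nu(u)+\lambda_L(x)$;
\item $\lambda_{L\otimes L'}(x\otimes x')=\lambda_L(x)+\lambda_{L'}(x')$;
\item $\lambda_{[n]^*L}$ is the pullback of~$\lambda_L$, for all $n\in\bZ$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:torsion}
If $\lambda$ is a $\nu$-height over~$B$ and $x$ lies over a torsion point of~$B$, then $\lambda_L(x)=\nu(h_L(x))$.
\end{lemma}

\begin{proof}
With $n$ and~$t$ as above, $2n^2\lambda_L(x)=\lambda_{M_n}(t\cdot\tilde0)=\nu(t)$.
\end{proof}

The classical examples, with $B=A(F)$, are N\'eron's canonical local heights \cite[\S9.5]{BG06}, \cite[Chapter~11]{Lan83}.
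\begin{itemize}
\item For $F=\bC$, the canonical hermitian metrics $\|\cdot\|$ are real-analytic, and $\log\|\cdot\|$ is a $\log|\cdot|$-height.
\item For $F=\bQ_\ell$ there is a locally constant $\bQ$-valued $v_\ell$-height~$\lambda_\ell$. Each $\lambda_{\ell,L}$ has bounded denominators, since $A(\bQ_\ell)$ is compact. If $L$ extends to a rigidified line bundle on an abelian scheme over~$\bZ_\ell$, then $\lambda_{\ell,L}$ vanishes on the $\bZ_\ell$-points of the corresponding torsor.
\end{itemize}
We also write $\lambda_\ell\colon P(\bQ_\ell)\to\bQ^r$ for the map with components~$\lambda_{\ell,L_i}$.

\section{The quadratic Chabauty locus}\label{s:comparison}

In this section we prove Theorem~\ref{thm:B}. The point is that non-abelian Kummer maps are a third example of a $\nu$-height.

\subsection{Selmer schemes}\label{ss:selmer}

For each prime~$\ell$, the Kummer map
\[
j_\ell\colon P(\bQ_\ell)\to\rH^1(\bQ_\ell,U^p(\bQ_p))
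\]
sends a point to the class of its torsor of paths from~$\tilde0$. It is functorial in the pointed variety~$P$, and the Kummer map of~$Y$ is $j_\ell\circ f$.

Let $p$ be good. We use the same Selmer schemes as \cite{Bet25}, which follow \cite{BDCKW18,BD18}. They are affine of finite type over~$\bQ_p$, and we shall only need their points over finite extensions $R/\bQ_p$. The $R$-points of the local Selmer scheme $\rH^1_f(\bQ_p,U^p)$ are the classes in $\rH^1(\bQ_p,U^p(R))$ which become trivial over $\Bcris\otimes R$. The $R$-points of the global Selmer scheme $\Sel$ are the classes $\xi\in\rH^1(\bQ,U^p(R))$ such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\loc_\ell\xi\in j_\ell(f(\cY(\bZ_\ell)))$ for all $\ell\neq p$;
\item $\loc_p\xi\in\rH^1_f(\bQ_p,U^p)(R)$;
\item the image of~$\xi$ in $\rH^1(\bQ,V_pA\otimes R)$ is in the $R$-span of the image of~$J(\bQ)$.
\end{enumerate}
The locus $\cY(\bZ_p)_{U^p}$ consists of those $y\in\cY(\bZ_p)$ for which $j_p(f(y))$ lies in the scheme-theoretic image of $\loc_p\colon\Sel\to\rH^1_f(\bQ_p,U^p)$, and $c(U^p)$ is the codimension of that image.

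We use two standard facts from the construction of the method.
\begin{enumerate}[label=(K\arabic*)]
\item At a good prime~$p$, the representation $\Lie U^p$ is crystalline \cite{Ols11}, and $\rH^1_f(\bQ_p,U^p)\cong\mathsf D_{\mathrm{dR}}(U^p)/\mathrm F^0$ \cite[Proposition~1.4]{Kim12}. By \eqref{eq:ext}, this has dimension $\dim A+r=\dim P$.
\item If $\ell$ is good and $p\neq\ell$ is any prime, then $j_\ell\circ f$ is trivial on $\cY(\bZ_\ell)$ \cite[\S2]{BDCKW18}. (The torsors of paths are unramified, and Frobenius has no eigenvalue~$1$ on $\Lie U^p$.)
\end{enumerate}

\subsection{Kummer maps as local heights}

Let $F$ be $\bQ$ or~$\bQ_\ell$. As $A(F)$ has finite torsion, $\rH^0(F,V_pA)=0$. The cohomology sequence of the central extension \eqref{eq:ext} \cite[\S I.5]{Ser97} therefore gives an inclusion
\begin{equation}\label{eq:incl}
\rH^1(F,R(1))^r\subseteq\rH^1(F,U^p(R)),
\end{equation}
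whose image consists of the classes which vanish in $\rH^1(F,V_pA\otimes R)$.

By Kummer theory, $\rH^1(F,\bZ_p(1))$ is the $p$-adic completion of~$F^\times$. Write $\kappa\colon\bQ\otimes F^\times\to\rH^1(F,\bQ_p(1))$ for the resulting map, which is injective for $F=\bQ_p$. The valuation extends to a map $v_\ell\colon\rH^1(\bQ_\ell,R(1))\to R$. This is bijective for $\ell\neq p$, and has kernel $\rH^1_f(\bQ_p,R(1))$ for $\ell=p$ \cite[Example~3.9]{BK90}. By unique factorisation, a class in $\rH^1(\bQ,R(1))$ is determined by its valuations.

\begin{lemma}\label{lem:kummer}
Let $\ell$ and~$p$ be any primes, and let $x\in P(\bQ_\ell)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x$ lies over a torsion point, then $j_\ell(x)=\kappa(h(x))$.
\item If $\ell\neq p$, then $j_\ell(x)$ is the element of $\rH^1(\bQ_\ell,\bQ_p(1))^r$ with valuation~$\lambda_\ell(x)$.
\end{enumerate}
\end{lemma}

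\begin{proof}
Let $B$ be the kernel of the Kummer map $A(\bQ_\ell)\to\rH^1(\bQ_\ell,V_pA)$. It contains the torsion. For a rigidified~$L$ and a point $x\in L^\times(\bQ_\ell)$ above~$B$, the Kummer class of~$x$ is an element $j_L(x)\in\rH^1(\bQ_\ell,\bQ_p(1))$, by \eqref{eq:incl} for the torsor~$L^\times$. Functoriality for the projections $P\to L_i^\times$ shows that $j_\ell=(j_{L_1},\dots,j_{L_r})$ above~$B$.

The functions~$j_L$ form a $\kappa$-height over~$B$. Property~(b) is functoriality for the maps from $L^\times\times_AL'^\times$ to $L^\times$, $L'^\times$ and $(L\otimes L')^\times$, which induce the two projections and the sum on~$\bQ_p(1)^2$. Property~(c) is functoriality for $([n]^*L)^\times\to L^\times$. Property~(a) follows from~(b) with $L'^\times=\bG_m\times A$, for which $j_{L'}(u,z)=\kappa(u)$. So (i) is a case of Lemma~\ref{lem:torsion}.

Now let $\ell\neq p$. The group $A(\bQ_\ell)$ has a subgroup $B_0\cong\bZ_\ell^{\dim A}$ of finite index. This subgroup is $p$-divisible, so its Kummer classes vanish already in $\rH^1(\bQ_\ell,T_pA)$. It follows that $B=A(\bQ_\ell)$. It also follows, on using the pro-$p$ fundamental group, that above~$B_0$ the classes $j_L(x)$ come from $\rH^1(\bQ_\ell,\bZ_p(1))$, and so have valuation in~$\bZ_p$.

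Both $v_\ell\circ j_L$ and $\lambda_{\ell,L}$ define $\bQ_p$-valued $v_\ell$-heights. By~(a), their difference is a function $\delta_L\colon A(\bQ_\ell)\to\bQ_p$, and we have just seen that it is $p$-adically bounded on~$B_0$. By (b), (c) and \eqref{eq:cube},
\[
2\delta_L=\delta_{L^+}+\delta_{L^-},\qquad\delta_{L^+}(nz)=n^2\delta_{L^+}(z),\qquad\delta_{L^-}(nz)=n\delta_{L^-}(z).
\]
Every element of~$B_0$ is divisible in~$B_0$ by all powers of~$p$, so boundedness forces $\delta_{L^\pm}=0$ on~$B_0$. Taking $n$ to be the index of~$B_0$, we get $\delta_{L^\pm}=0$ everywhere. Hence $\delta_L=0$, which is~(ii).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Put $W_\ell=\lambda_\ell(f(\cY(\bZ_\ell)))\subseteq\bQ^r$. This set is finite because $\cY(\bZ_\ell)$ is compact, and spreading out shows that $W_\ell\subseteq\{0\}$ for almost all~$\ell$. So
\[
W=\{a\in(\bQ\otimes\bQ^\times)^r:v_\ell(a)\in W_\ell\text{ for all }\ell\}
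\]
is finite. In fact $W_\ell\subseteq\{0\}$ for \emph{every} good~$\ell$, by (K2) and Lemma~\ref{lem:kummer}(ii) with any auxiliary prime in the role of~$p$.

Now fix a good prime~$p$, and define the finite set~$W'$ in the same way as~$W$, but with $\{0\}$ in place of~$W_p$. Thus $W'=W$ unless $\cY(\bZ_p)$ is empty. We claim that
\begin{equation}\label{eq:sel}
\Sel(R)=\kappa(W')\quad\text{for every finite extension }R/\bQ_p.
\end{equation}
The map $J(\bQ)\to\rH^1(\bQ,V_pA)$ factors through the finite group $A(\bQ)$, so it is zero. Hence (S3) says that $\xi\in\rH^1(\bQ,R(1))^r$. For such~$\xi$, Lemma~\ref{lem:kummer}(ii) turns (S1) into the condition that $v_\ell(\xi)\in W_\ell$ for all $\ell\neq p$.

Next, (S2) is equivalent to $\loc_p\xi\in\rH^1_f(\bQ_p,R(1))^r$, that is, to $v_p(\xi)=0$. One implication is clear. For the other, suppose that a cocycle with values in~$R(1)^r$ is the coboundary of $u\in U^p(\Bcris\otimes R)$. The image of~$u$ in $V_pA\otimes\Bcris\otimes R$ is invariant. Since $\Lie U^p$ is crystalline, this image lifts to an invariant element $u_0\in U^p(\Bcris\otimes R)$. Then $u_0^{-1}u$ lies in $\Bcris\otimes R(1)^r$ and has the same coboundary as~$u$. As $\xi$ is determined by its valuations, \eqref{eq:sel} follows.

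By \eqref{eq:sel}, the scheme $\Sel$ has finitely many points, all of them rational. Its scheme-theoretic image is therefore supported on the finite set $\loc_p\kappa(W')$, and (K1) gives $c(U^p)\geq\dim P$. Moreover, a point $y\in\cY(\bZ_p)$ lies in the locus exactly when $j_p(f(y))\in\loc_p\kappa(W)$.

This condition forces the Kummer class of~$\phi(y)$ in $\rH^1(\bQ_p,V_pA)$ to vanish. Then $\phi(y)$ is torsion, because $A(\bQ_p)$ is the product of $\bZ_p^{\dim A}$ and a finite group, and its $p$-adic completion injects into $\rH^1(\bQ_p,T_pA)$. When $\phi(y)$ is torsion, Lemma~\ref{lem:kummer}(i) and the injectivity of~$\kappa$ show that the condition is equivalent to $h(f(y))\in W$.\qed

\section{Unlikely intersections}\label{s:finite}

It remains to prove Theorem~\ref{thm:C}. The map $\Qbar^\times\to\bQ\otimes\Qbar^\times$ is surjective, so after translating~$f$ by an element of $\bG_m^r(\Qbar)$ we may assume that $a=1$. Let $K\subset\bC$ be a number field over which $Y$, $P$, $\tilde0$ and~$f$ are defined. The set $\Sigma=\Sigma_1$ is stable under $\Gal(\Qbar/K)$. We suppose that it is infinite and derive a contradiction.

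\subsection{Tori}

If $A=0$, then $f=(f_1,\dots,f_r)$ with $r\geq2$, and on~$\Sigma$ the $f_i$ take values in the roots of unity. This case is due to Ihara, Serre and Tate \cite{Lan65}, and a familiar averaging argument settles it (compare \cite{Bil97}). The functions $f_1$ and~$f_2$ satisfy a non-trivial polynomial relation over~$\bQ$. Dividing by one of its terms, we obtain
\[
1=\sum_{m\in\bZ^2\smallsetminus\{0\}}c_mf_1^{m_1}f_2^{m_2},
\]
a finite sum with $c_m\in\bQ$. By \eqref{eq:S}, each monomial on the right is non-constant. So as $y$ runs through distinct points of~$\Sigma$, its value is a root of unity whose order tends to infinity. The average of the $\bQ$-conjugates of a primitive $n$th root of unity is $\mu(n)/\varphi(n)$, which tends to~$0$. Evaluating the relation at~$y$, averaging over conjugates and passing to the limit gives $1=0$.

\subsection{Conjugates of torsion points}

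From now on $A\neq0$. Let $\exp\colon\Lie A_\bC\to A(\bC)$ be the uniformisation, and fix a norm $|\cdot|$ on $\Lie A_\bC$. Write $\Delta(t)\subset\bC^d$ for the closed polydisc of radius~$t$ about the origin.

\begin{proposition}\label{prop:spread}
Let $S\subseteq A$ be an irreducible closed $K$-subvariety of dimension $d\geq1$. There is a constant~$C$ with the following property. Let $0<\eps\leq1$, and let $\psi\colon\Delta(2)\to\Lie A_\bC$ be holomorphic with $|\psi|\leq\eps$. Then there is a closed $K$-subvariety $S'\subsetneq S$ such that, for each torsion point $z\in S\smallsetminus S'$, the proportion of the $K$-conjugates of~$z$ lying in $\exp\psi(\Delta(1))$ is at most~$C\eps^{2d}$.
\end{proposition}

\begin{proof}
Embed $A$ in~$\bP^m_K$ by a symmetric very ample bundle~$M$. We use two classical facts. First, the logarithmic Weil height $\hgt$ is bounded on torsion points \cite[\S9.2]{BG06}. Second, the map $\Lie A_\bC\to\bP^m(\bC)$ is given by a vector $\theta=(\theta_0,\dots,\theta_m)$ of entire functions satisfying
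\begin{equation}\label{eq:theta}
\log\max_i|\theta_i(u)|=q(u)+O(1)
\end{equation}
for a positive definite real quadratic form~$q$. These are the theta functions in the Appell--Humbert normalisation \cite[\S\S2--3]{Mum70}, for which $e^{-q}\max_i|\theta_i|$ is periodic and nowhere zero.

Let $c\geq1$ be a constant to be fixed below. We shall take $C\geq c$, so we may assume that $c\eps^{2d}\leq1$. For an integer~$k$ which is large in terms of~$\eps$, put
\[
n=\lceil\eps^{-d-1}\rceil,\qquad T=k\eps^{-2d},\qquad N=\lceil(kn^2)^d/d!\rceil.
\]
Then
\begin{equation}\label{eq:sizes}
ck\leq T,\qquad kn^2\eps^2\leq4T,\qquad kN\geq T^{d+1}/d!,\qquad N\leq e^k.
\end{equation}
Implied constants below do not depend on $c$, $\eps$, $\psi$ or~$k$.

\emph{Step 1: a form which is small on the polydisc.} Embed~$S$ in $\bP^m\times\bP^m$ by $z\mapsto(z,nz)$. The bundle $\cO(1,1)$ restricts to $M^{\otimes(1+n^2)}$, so $S$ has degree greater than~$n^{2d}$ in the Segre embedding. Its Hilbert polynomial shows that, for large~$k$, there are $N$ monomials of bidegree $(k,k)$ which are linearly independent on~$S$. Consider their linear combinations~$\Phi$ with integer coefficients in $[0,e^{ck}]$. There are at least $\exp(cT^{d+1}/d!)$ of these. To each we attach the holomorphic function
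\[
G_\Phi(w)=\Phi\bigl(\theta(\psi(w)),\theta(n\psi(w))\bigr)=\sum_\alpha a_\alpha w^\alpha.
\]
By \eqref{eq:theta} and \eqref{eq:sizes}, on $\Delta(2)$ we have
\[
\log|G_\Phi|\leq\log N+ck+O(k+kn^2\eps^2)=O(T).
\]
Cauchy's inequality gives $|a_\alpha|\leq2^{-|\alpha|}e^{O(T)}$. So there is a constant $c_1=O(1)$ such that the terms with $|\alpha|>c_1T$ contribute at most $e^{-T}$ on~$\Delta(1)$. Round each of the other $O(T^d)$ coefficients to a square grid of mesh~$e^{-2T}$. There are $\exp(O(T^{d+1}))$ possible outcomes, and we fix~$c$ so large that two of the forms must have the same outcome.

Let $\Phi$ now denote the difference of these two forms. It does not vanish identically on~$S$, its coefficients are integers of size at most~$e^{ck}$, and
\begin{equation}\label{eq:small}
|G_\Phi|\leq2e^{-T}+O(T^de^{-2T})\leq3e^{-T}\quad\text{on }\Delta(1).
\end{equation}

\emph{Step 2: the product formula.} Let $S'$ be the zero locus of~$\Phi$ on~$S$, and let $z\in S\smallsetminus S'$ be torsion. Choose homogeneous coordinates $x$ and~$x'$ for $z$ and~$nz$ in $K'=K(z)$. For a place~$v$ of~$K'$, put
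\[
\eta_v=\log\frac{|\Phi(x,x')|_v}{\max_i|x_i|_v^k\,\max_i|x'_i|_v^k},
\]
which does not depend on the scaling of $x$ and~$x'$. By the product formula,
\[
\sum_v\frac{[K'_v:\bQ_v]}{[K':\bQ]}\,\eta_v=-k\bigl(\hgt(z)+\hgt(nz)\bigr)\geq-O(k).
\]
At finite places $\eta_v\leq0$. The archimedean part of the sum is the average of~$\eta_\sigma$ over all embeddings $\sigma\colon K'\to\bC$, and we always have $\eta_\sigma\leq(c+1)k$. If $\sigma$ is the identity on~$K$ and $\sigma z\in\exp\psi(\Delta(1))$, then $\eta_\sigma\leq-T+O(k)$, by \eqref{eq:small} and the lower bound in \eqref{eq:theta}. These embeddings form a proportion $\tau/[K:\bQ]$ of the total, where $\tau$ is the proportion that we wish to bound. Hence $\tau T=O(ck)$, and so $\tau=O(c\eps^{2d})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Put $d=\min(\dim A,2)$, and let $S\subseteq A$ be the image of the difference map
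\[
X\times X\to A,\qquad(y,y')\mapsto\phi(y')-\phi(y).
\]
By \eqref{eq:S}, the map~$\phi$ is surjective on rational~$\rH_1$, and in particular non-constant. If $S$ is a curve, then it equals $\phi(X)-z$ for any $z\in\phi(X)$, so $S-S=S$. In that case $\phi(X)$ is a translate of an elliptic curve, which forces $\dim A=1$. Hence $\dim S=d$.

Cover $X(\bC)$ by finitely many discs $\{|u|<1\}$, each inside a coordinate disc $\{|u|<5\}$. On each of the larger discs, lift~$\phi$ to a holomorphic map~$\tilde\phi$ into $\Lie A_\bC$. By an \emph{$\eps$-cell} we mean a subset of one of the unit discs which has diameter at most~$\eps$ in its coordinate.

\begin{lemma}\label{lem:cells}
For $0<\eps\leq1$, the set~$\Sigma$ is covered by $O(\eps^{-d})$ $\eps$-cells.
\end{lemma}

\begin{proof}
For $d=2$ this is true of all of~$X(\bC)$. So let $A$ be an elliptic curve. Then $r\geq1$, and the first component of~$f$ is a rational section~$s$ of $\phi^*L_1$ with no zeros or poles on~$Y$. Lemma~\ref{lem:torsion}, applied to the canonical metric, shows that $\|s\|=1$ on~$\Sigma$.

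Suppose that $\|s\|$ were constant. Then $s$ would have no zeros or poles on~$X$, so it would trivialise $\phi^*L_1$. Taking the norm along~$\phi$, we would find that $L_1^{\otimes\deg\phi}$ is trivial. The resulting morphism
\[
P\to L_1^\times\to(L_1^{\otimes\deg\phi})^\times\cong\bG_m\times A\to\bG_m
\]
is non-zero on~$\rH_1$, as one sees on a fibre. But its composite with~$f$ extends to~$X$, and so is constant. This contradicts \eqref{eq:S}.

Thus $\|s\|$ is a non-constant real-analytic function on the connected surface obtained by removing the zeros and poles of~$s$ from~$X(\bC)$. It tends to $0$ or~$\infty$ at the removed points. So $\{\|s\|=1\}$ is a compact real-analytic set of dimension at most~$1$. Such a set is a finite union of points and arcs of finite length, and is therefore covered by $O(\eps^{-1})$ $\eps$-cells.
\end{proof}

Fix a small $\eps>0$, and let $\Sigma'\subset\Sigma$ be a finite $\Gal(\Qbar/K)$-stable subset with $N$ elements. Call a pair $(y,y')\in\Sigma'\times\Sigma'$ \emph{close} if $y$ and~$y'$ lie in a common $\eps$-cell. By Lemma~\ref{lem:cells} and the Cauchy--Schwarz inequality, there are $\gg\eps^dN^2$ close pairs.

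We now bound their number from above. For a close pair, $\phi(y')-\phi(y)$ is a torsion point of~$S$ lying in $\exp\psi(\Delta(1))$, where
\[
\psi(w)=c_2\eps w\quad(d=1),\qquad\psi(w_1,w_2)=\tilde\phi(w_1+\eps w_2)-\tilde\phi(w_1)\quad(d=2).
\]
In the first case we identify $\Lie A_\bC$ with~$\bC$, and $c_2$ is a Lipschitz constant for the maps~$\tilde\phi$ on the unit discs. In the second case there is one~$\psi$ for each disc. Either way we have $O(1)$ maps~$\psi$, each of size $O(\eps)$ on~$\Delta(2)$, and we apply Proposition~\ref{prop:spread} to each of them.

The exceptional sets~$S'$ pull back to a closed $K$-subvariety of $X\times X$ of dimension at most~$1$, which depends on~$\eps$ but not on~$\Sigma'$. Each of its components is finite over one of the two factors, so it contains $O_\eps(N)$ points of $\Sigma'\times\Sigma'$. The rest of $\Sigma'\times\Sigma'$ is a union of Galois orbits. Each of these maps onto the orbit of a non-exceptional torsion point of~$S$, with fibres of equal size, so a proportion $O(\eps^{2d})$ of its members are close. Comparing the two counts gives
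\[
\eps^dN^2\leq O(\eps^{2d}N^2)+O_\eps(N).
\]
Since $\Sigma$ is infinite, we may let $N\to\infty$ to obtain $\eps^d=O(\eps^{2d})$. This is false for small~$\eps$. Theorem~\ref{thm:C} follows, and with it Theorems~\ref{thm:A'} and~\ref{thm:A}.\qed

\begin{thebibliography}{BDCKW18}

\bibitem[BD18]{BD18} J.~S. Balakrishnan and N.~Dogra, \emph{Quadratic Chabauty and rational points, I: $p$-adic heights}, Duke Math. J. 167 (2018).

\bibitem[BDCKW18]{BDCKW18} J.~S. Balakrishnan, I.~Dan-Cohen, M.~Kim and S.~Wewers, \emph{A non-abelian conjecture of Tate--Shafarevich type for hyperbolic curves}, Math. Ann. 372 (2018).

\bibitem[Bet17]{Bet17} L.~A. Betts, \emph{The motivic anabelian geometry of local heights on abelian varieties}, arXiv:1706.04850.

\bibitem[Bet25]{Bet25} L.~A. Betts, \emph{On a non-abelian analogue of a conjecture of Michael Stoll}, arXiv:2508.19947.

\bibitem[BG06]{BG06} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine Geometry}, Cambridge University Press, 2006.

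\bibitem[Bia20]{Bia20} F.~Bianchi, \emph{Quadratic Chabauty for (bi)elliptic curves and Kim's conjecture}, Algebra Number Theory 14 (2020).

\bibitem[Bil97]{Bil97} Yu.~Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. 89 (1997).

\bibitem[BK90]{BK90} S.~Bloch and K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[BMPZ16]{BMPZ16} D.~Bertrand, D.~Masser, A.~Pillay and U.~Zannier, \emph{Relative Manin--Mumford for semi-abelian surfaces}, Proc. Edinb. Math. Soc. 59 (2016).

\bibitem[BMS21]{BMS21} A.~Besser, J.~S. M\"uller and P.~Srinivasan, \emph{$p$-adic adelic metrics and quadratic Chabauty I}, arXiv:2112.03873.

\bibitem[DP98]{DP98} S.~David and P.~Philippon, \emph{Minorations des hauteurs normalis\'ees des sous-vari\'et\'es de vari\'et\'es ab\'eliennes}, Contemp. Math. 210 (1998); part II, Comment. Math. Helv. 77 (2002).

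\bibitem[EL23]{EL23} B.~Edixhoven and G.~Lido, \emph{Geometric quadratic Chabauty}, J. Inst. Math. Jussieu 22 (2023).

\bibitem[Fal83]{Fal83} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem[Hin88]{Hin88} M.~Hindry, \emph{Autour d'une conjecture de Serge Lang}, Invent. Math. 94 (1988).

\bibitem[Kim05]{Kim05} M.~Kim, \emph{The motivic fundamental group of $\bP^1\smallsetminus\{0,1,\infty\}$ and the theorem of Siegel}, Invent. Math. 161 (2005).

\bibitem[Kim09]{Kim09} M.~Kim, \emph{The unipotent Albanese map and Selmer varieties for curves}, Publ. Res. Inst. Math. Sci. 45 (2009).

\bibitem[Kim12]{Kim12} M.~Kim, \emph{Tangential localization for Selmer varieties}, Duke Math. J. 161 (2012).

\bibitem[Lan65]{Lan65} S.~Lang, \emph{Division points on curves}, Ann. Mat. Pura Appl. 70 (1965).

\bibitem[Lan83]{Lan83} S.~Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

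\bibitem[Mum70]{Mum70} D.~Mumford, \emph{Abelian Varieties}, Oxford University Press, 1970.

\bibitem[ND26]{ND26} K.-H. Nguyen-Dang, \emph{Torsion, Betti rank, and small points in semiabelian schemes}, arXiv:2609.14927.

\bibitem[Ols11]{Ols11} M.~Olsson, \emph{Towards non-abelian $p$-adic Hodge theory in the good reduction case}, Mem. Amer. Math. Soc. 210 (2011).

\bibitem[Ray83]{Ray83} M.~Raynaud, \emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}, Invent. Math. 71 (1983).

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem[SUZ97]{SUZ97} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. 127 (1997).

\bibitem[Ull98]{Ull98} E.~Ullmo, \emph{Positivit\'e et discr\'etion des points alg\'ebriques des courbes}, Ann. of Math. 147 (1998).

\bibitem[Wal81]{Wal81} M.~Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981).

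\bibitem[Zha98]{Zha98} S.~Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. 147 (1998).

\end{thebibliography}

\end{document}
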